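\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Se}{\mathrm{Se}}
\newcommand{\Leg}{\mathfrak{L}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title[Nearest Cut Points of a Finsler Submanifold]{On the Nearest Cut Points of a Submanifold of a Finsler Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

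\begin{abstract}
We determine the set of minimizing geodesics from a closed submanifold $N$ of a Finsler manifold to a locally nearest cut point, which may be a focal point. Their terminal covectors generate a convex cone, and we prove that this cone either contains no line or is a linear subspace. In the second case the geodesics form a sphere whose dimension is the focal multiplicity along each of them, and for a reversible metric they all close up to $N$-geodesic loops. Every nonzero closed convex cone of either kind occurs. This strengthens the versions of Klingenberg's lemma due to Xu (\emph{J. Geom. Anal.}, 2016) and to Bhowmick and Prasad (\emph{J. Geom. Anal.}, 2024). We also prove a two-point version, and show that the cut locus is a smooth submanifold wherever it is locally equidistant from $N$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A geodesic issuing from a point $p$ of a complete Riemannian manifold minimizes distance until it reaches the \emph{cut locus} of $p$. The cut locus can be very irregular, but its points nearest to $p$ are special. By Klingenberg's lemma \cite{Kli59}, such a point is either conjugate to $p$ along a minimizing geodesic or the midpoint of a geodesic loop at $p$. This alternative underlies the classical estimates of the injectivity radius. Innami, Shiohama and Soga \cite{ISS12} found a version for two points. Xu \cite{Xu16} extended both statements to local minima, and showed that one non-conjugate minimizing geodesic is enough to produce the loop. For Riemannian submanifolds see \cite{Omo68,Sin87}, and \cite{Bho26} for a recent application.

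In a Finsler manifold, lengths are measured by norms which need be neither Euclidean nor symmetric. Innami, Itokawa, Nagano and Shiohama \cite{IINS19} gave a Finsler version of Klingenberg's lemma for a point. Bhowmick and Prasad \cite[Theorem 4.16]{BP24} treated a closed submanifold $N$ of a complete \emph{reversible} Finsler manifold. They proved that a point $x_0$ of the cut locus $\Cu(N)$ nearest to $N$ is either a focal point or the midpoint of a unique $N$-geodesic loop, and that the same holds at a local minimum when $\Cu(N)$ is compact.

That theorem says nothing further when $x_0$ is focal. In this article we describe all the minimizing geodesics at $x_0$, focal or not, assuming neither reversibility nor compactness of $\Cu(N)$. Write $u=d(N,\cdot)$. The \emph{link} $\Lambda(x)\subset T_x^*M$ of a point $x\notin N$ consists of the Legendre transforms of the terminal velocities of the $N$-segments ending at $x$. We put
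\[ C(x)=\{t\alpha \mid t\ge 0,\ \alpha\in\Lambda(x)\}, \]
and call $x$ \emph{critical} if $0$ lies in the convex hull of $\Lambda(x)$. For a Riemannian metric this is the usual notion of a critical point of a distance function.

\begin{thmA}[Theorem \ref{thm:main}, Corollary \ref{cor:loops}]\label{thmA}
Let $N$ be of class $C^2$, and let $x_0$ be a local minimum point of $u|_{\Cu(N)}$. Then $C(x_0)$ is a closed convex cone, say of dimension $k+1$, and exactly one of the following holds.
\begin{enumerate}[(I)]
\item $x_0$ is not critical, $C(x_0)$ contains no line, and $\Lambda(x_0)$ is a closed $k$-ball. Along every $N$-segment, $x_0$ has focal multiplicity at least $\max\{k,1\}$.
\item $x_0$ is critical, $C(x_0)$ is a linear subspace, and $\Lambda(x_0)$ is a $k$-sphere. Along every $N$-segment, $x_0$ has focal multiplicity exactly $k$.
\end{enumerate}
If the metric is reversible, then in case (II) every $N$-segment to $x_0$ is the first half of an $N$-geodesic loop, and in case (I) none is. If the data are real analytic, then $k=0$ in case (I).
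\end{thmA}

The loop of \cite[Theorem 4.16]{BP24} and of \cite[Theorem B]{Xu16} is case (II) with $k=0$. The convexity in Theorem \ref{thmA} has well-known predecessors. At a globally nearest cut point in a Riemannian manifold it is the lemma of Berger and Omori (see \cite{Omo68}); compare \cite{IINS19} for Finsler metrics and \cite[Lemma 3.2]{AKC19} for Euclidean submanifolds. Links are also known to be great spheres when the \emph{whole} cut locus of a point in a compact Riemannian manifold is equidistant from it \cite{NS70}, \cite[Chapter 5]{Bes78}.

Our main contribution is the rigidity at a single point: one line in $C(x_0)$ forces the whole cone to be linear and determines every focal multiplicity. As far as we know, this is new even for a point in a Riemannian manifold. For example, if one minimizing geodesic to a nearest cut point is half of a loop, then all of them are. Also, a nearest cut point reached by exactly two minimizing geodesics is conjugate along neither. The next result shows that there is no further restriction on the cone, and that the regularity assumption is sharp.

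\begin{thmA}[Theorem \ref{thm:real}, Remark \ref{rmk:stadium}]
Every nonzero closed convex cone in $\R^n$ which contains no line, or is a linear subspace, equals $C(x_0)$ for a nearest cut point $x_0$ of a compact smooth submanifold of Euclidean space. For a curve of class $C^{1,1}$, the cone can be a half-plane.
\end{thmA}

The same method applies to the function $\mathcal M_q(x)=d(N,x)+d(x,q)$. The following extends \cite[Theorem A]{Xu16} and \cite[Lemmas 4.17, 4.18]{BP24} to points which are focal along every $N$-segment.

\begin{thmA}[Theorem \ref{thm:two}]
Let $x_0\ne q$ be a local minimum point of $\mathcal M_q|_{\Cu(N)}$. Then $\Lambda(x_0)$ is a closed ball, a closed ball together with an isolated point, or a sphere. Unless it is a closed ball, every minimizer from $x_0$ to $q$ is the continuation of an $N$-segment.
\end{thmA}

Finally, we prove that the critical points near $x_0$ on the level $u=u(x_0)$ all have the same $k$ and lie on one smooth submanifold. This has the following consequence.

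\begin{thmA}[Theorem \ref{thm:equi}]
A relatively open subset of $\Cu(N)$ on which $u$ is constant is a smooth submanifold, and its conormal space at each point $x$ is $C(x)$.
\end{thmA}

This is a local form, for arbitrary submanifolds and non-reversible metrics, of the structure theorems for equidistant cut loci in \cite{Omo68,NS70,Bes78,IINS19}. A related result for focal varieties of $C^2$ transnormal functions is due to Chen and He \cite{CH22}. As an application (Corollary \ref{cor:sphere}), we remove both the reversibility and the non-focality hypotheses from the sphere theorem \cite[Corollary 4.19]{BP24}.

\subsection*{Conventions}
$(M,F)$ is a connected, smooth, forward complete Finsler manifold of dimension $n\ge2$. The submanifold $N$ is nonempty, embedded, closed as a subset, without boundary and of positive codimension. It may be disconnected. As in \cite{BP24}, we always assume that
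\begin{equation}\tag{$\mathsf H$}\label{H}
\text{$N$ is compact, or $F$ is also backward complete.}
\end{equation}
This is automatic for reversible $F$. In Sections \ref{sec:sub} and \ref{sec:link}, $N$ is only of class $C^2$ unless more is stated; afterwards it is smooth. Balls and spheres are understood up to homeomorphism, so a $0$-ball is one point and a $0$-sphere is two points.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:sub} introduces the focal space of an $N$-segment and proves two estimates for $u$. The theorems above are proved in Section \ref{sec:main}, in the order stated.

\section{Preliminaries on Finsler Geometry}\label{sec:prelim}
The facts in this section are standard; see \cite{BCS00,Oht21}.

\subsection{Finsler Metric and Legendre Transformation}
A Finsler metric $F:TM\to[0,\infty)$ is smooth and positive off the zero section and positively $1$-homogeneous, and the fibre Hessian $g_{\bv}$ of $\frac12F^2$ is positive definite at each $\bv\neq0$. It is \emph{reversible} if $F(-\bv)=F(\bv)$. The dual norm is $F^*(\alpha)=\max\{\alpha(\bv)\mid F(\bv)=1\}$. Its unit sphere
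\[ \Sigma_x=\{\alpha\in T_x^*M\mid F^*(\alpha)=1\} \]
is a compact, smooth, strictly convex hypersurface enclosing the origin.

The \emph{Legendre transformation} $\Leg(\bv)=g_{\bv}(\bv,\cdot)$ is a diffeomorphism $TM\setminus0\to T^*M\setminus0$ with $F^*\circ\Leg=F$. It is odd when $F$ is reversible. If $\be\in T_xM$ is a unit vector and $\xi=\Leg(\be)$, then
\begin{equation}\label{eq:leg}
\xi(\be)=1,\qquad \alpha(\be)<1\ \text{ for }\alpha\in\Sigma_x\setminus\{\xi\},\qquad d(F^*|_{T_x^*M})_\xi(\omega)=\omega(\be).
\end{equation}
In particular $T_\xi\Sigma_x=\{\omega\mid\omega(\be)=0\}$.

\subsection{Geodesics}
Geodesics have unit speed, and $\gamma_{\bv}$ is the geodesic with initial velocity $\bv$. A \emph{minimizer} is a geodesic whose length is the distance from its initial point to its end point. By the Hopf--Rinow theorem, any ordered pair of points is joined by a minimizer and closed forward balls are compact. Closed backward balls are compact if $F$ is backward complete. We shall use the following local property of the distance.

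\begin{prop}\label{prop:short}
Let $D\subset M$ be compact and let $\delta>0$ be sufficiently small. Then $\{(z,x)\mid x\in D,\ d(z,x)=\delta\}$ is compact. Every geodesic $\sigma:[0,b]\to M$ with $0<b\le\delta$ which meets $D$ is the unique minimizer between its end points. Moreover, $d$ is smooth near $(\sigma(0),\sigma(b))$, and its partial differentials there are $-\Leg(\dot\sigma(0))$ and $\Leg(\dot\sigma(b))$.
\end{prop}

\section{Submanifolds in Finsler Manifolds}\label{sec:sub}

\subsection{\texorpdfstring{$N$}{N}-Segments and the Cut Locus}
The unit normal cone bundle $S(\nu)$ consists of the unit vectors $\bv\in TM|_N$ such that $\Leg(\bv)$ annihilates $TN$. It is a closed embedded $C^1$ submanifold of $TM$ of dimension $n-1$, and it is smooth if $N$ is.

\begin{defn}
An \emph{$N$-geodesic} is a geodesic $\gamma_{\bv}|_{[0,t]}$ with $\bv\in S(\nu)$. It is an \emph{$N$-segment} if $u(\gamma_{\bv}(t))=t$, and an \emph{$N$-geodesic loop} if $t>0$ and $\dot\gamma_{\bv}(t)\in S(\nu)$. The \emph{cut time} is $\rho(\bv)=\sup\{t\mid u(\gamma_{\bv}(t))=t\}$, and the \emph{cut locus} is
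\[ \Cu(N)=\{\gamma_{\bv}(\rho(\bv))\mid \bv\in S(\nu),\ 0<\rho(\bv)<\infty\}. \]
The \emph{separating set} $\Se(N)$ consists of the end points of two or more $N$-segments.
\end{defn}

By the first variation formula, a unit-speed curve of length $u(x)>0$ from $N$ to $x$ is an $N$-segment. In particular it has no corner. It follows that $\Se(N)\subset\Cu(N)$, and that no $N$-segment has a cut point in its interior \cite[Propositions 3.19, 4.2]{BP24}. From Section \ref{sec:real} on we also need the following results.

\begin{prop}[{\cite{AJ19}, \cite[Lemma 4.4, Theorems 4.7, 4.8]{BP24}}]\label{prop:BP}
Suppose $N$ is smooth. Then $\rho:S(\nu)\to(0,\infty]$ is continuous and $\Cu(N)$ is closed. If the end point of an $N$-segment is focal along it, then it is a cut point.
\end{prop}

For $t>0$ define $C^1$ maps on $S(\nu)$ by
\[ E_t(\bv)=\gamma_{\bv}(t)\in M,\qquad P_t(\bv)=\Leg(\dot\gamma_{\bv}(t))\in T^*M. \]
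The time $t$ map of the geodesic flow is a diffeomorphism onto its image, so $P_t$ is an embedding. If $u(x)=\ell>0$, then $\Lambda(x)=P_\ell(E_\ell^{-1}(x))\subset\Sigma_x$. The next lemma is \cite[Proposition 3.10]{BP24}; we recall why it holds for $C^2$ submanifolds.

\begin{lemma}\label{lem:cpt}
Let $x\notin N$. Then $\Lambda(x)$ is nonempty and compact. If $x_j\to x$ and $\gamma_{\bv_j}$ is an $N$-segment to $x_j$, then a subsequence of $\bv_j$ converges to the initial velocity of an $N$-segment to $x$. Along this subsequence the terminal covectors converge to an element of $\Lambda(x)$.
\end{lemma}
\begin{proof}
By \eqref{H}, each set $\{z\in N\mid d(z,x)\le R\}$ is compact. Hence $u(x)$ is attained, and the $\bv_j$ stay in a compact subset of $S(\nu)$. The rest follows from the continuity of $u$ and of the geodesic flow.
\end{proof}

\subsection{The Focal Space of an \texorpdfstring{$N$}{N}-Segment}
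Let $\pi:TM\to M$ be the projection. For any vector $\bw$ tangent to the unit tangent bundle at $\bv$, the first variation formula says that $\Leg(\dot\gamma_{\bv}(t))$, applied to the variation of $\gamma_{\bv}(t)$ along $\bw$, equals $\Leg(\bv)(d\pi(\bw))$. Restricting to $S(\nu)$ gives the Gauss lemma
\begin{equation}\label{eq:gauss}
P_t(\bv)\big(dE_t(\bw)\big)=0,\qquad \bw\in T_{\bv}S(\nu).
\end{equation}
The \emph{focal multiplicity} of $\gamma_{\bv}(\ell)$ along $\gamma_{\bv}$ is the nullity at $(\ell,\bv)$ of the normal exponential map $(t,\bv)\mapsto\gamma_{\bv}(t)$. The point is \emph{focal} along $\gamma_{\bv}$ if this number is positive. Since $P_\ell(\bv)(\dot\gamma_{\bv}(\ell))=1$, equation \eqref{eq:gauss} shows that the multiplicity equals $\dim\ker (dE_\ell)_{\bv}$.

\begin{defn}
Let $u(x)=\ell>0$ and $\alpha=P_\ell(\bv)\in\Lambda(x)$. The \emph{focal space} of $\alpha$ is
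\[ V_\alpha=(dP_\ell)_{\bv}\big(\ker (dE_\ell)_{\bv}\big)\subset T_\alpha\Sigma_x\subset T_x^*M. \]
Here vertical tangent vectors of $T^*M$ are identified with covectors.
\end{defn}

As $P_\ell$ is an embedding, $\dim V_\alpha$ is the focal multiplicity, and it is an upper semicontinuous function of $\alpha\in\Lambda(x)$. Note that $\alpha\notin V_\alpha$.

\begin{lemma}\label{lem:focal}
Let $x\notin N$.
\begin{enumerate}[(a)]
\item If $\alpha:[0,\epsilon)\to\Sigma_x$ is a smooth curve contained in $\Lambda(x)$, then $\alpha'(0)\in V_{\alpha(0)}$.
\item If $x\in\Cu(N)$ and $\Lambda(x)=\{\alpha\}$, then $V_\alpha\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\ell=u(x)$. For (a), $P_\ell^{-1}(\alpha(s))$ is a $C^1$ curve in $S(\nu)$ along which $E_\ell$ is constant.

Part (b) is classical (cf. \cite[Theorem 4.6]{BP24}). Let $\alpha=P_\ell(\bv)$, and take $N$-segments $\gamma_{\bv_j}|_{[0,t_j]}$ to $\gamma_{\bv}(\ell+1/j)$. Then $t_j<\ell+1/j$, and $(t_j,\bv_j)\to(\ell,\bv)$ by Lemma \ref{lem:cpt}. So the normal exponential map is not injective near $(\ell,\bv)$, and by the inverse function theorem it is singular there.
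\end{proof}

We say that the data are \emph{real analytic} if $M$, $N$ and $F|_{TM\setminus0}$ are. The use of analytic continuation in this context goes back to Omori \cite{Omo68}.

\begin{lemma}\label{lem:analytic}
Suppose the data are real analytic and $x\notin N$. Let $\Gamma$ be the intersection of $\Sigma_x$ with an affine $2$-plane which meets $\{F^*<1\}$. If $\Lambda(x)$ contains an open arc of $\Gamma$, then it contains $\Gamma$.
\end{lemma}
\begin{proof}
$\Gamma$ is an analytic circle. Let $\Gamma_0\neq\emptyset$ be the interior of $\Gamma\cap\Lambda(x)$ in $\Gamma$, and let $\alpha\in\overline{\Gamma_0}\subset\Lambda(x)$. For $\beta\in\Gamma$ near $\alpha$, the geodesic with terminal covector $\beta$ extends backwards for time $u(x)$ to a point $z(\beta)$, which depends analytically on $\beta$. We have $\beta\in\Lambda(x)$ if and only if $z(\beta)\in N$. Local analytic defining functions of $N$, composed with $z$, vanish on a subarc, and hence on a whole arc around $\alpha$. So $\Gamma_0$ is closed as well as open in $\Gamma$.
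\end{proof}

\subsection{Distance Function from \texorpdfstring{$N$}{N}}
Fix $x_0\notin N$ and put $\ell=u(x_0)$. We work in a chart in which $x_0=0$, on a closed coordinate ball $D$ centred at $0$ and disjoint from $N$. The Euclidean norm of the chart is $|\cdot|$, and covectors over $D$ are regarded as linear forms on $\R^n$. The first estimate is the usual semiconcavity of the distance. We need it also along $N$-geodesics which do not minimize.

\begin{lemma}\label{lem:support}
There is a constant $B$ with the following property. If $x=E_t(\bv)\in D$ and $\alpha=P_t(\bv)$, then
\begin{equation}\label{eq:support}
u(y)\le t+\alpha(y-x)+B|y-x|^2\qquad\text{for all }y\in D.
\end{equation}
Consequently, $u$ is differentiable at each $x\notin N\cup\Se(N)$, and $\Lambda(x)=\{du_x\}$.
\end{lemma}
\begin{proof}
Take $\delta<\min_Du$ as in Proposition \ref{prop:short}. Since $t\ge u(x)>\delta$, we may put $z=\gamma_{\bv}(t-\delta)$, and then $u(y)\le t-\delta+d(z,y)$. At $x$, the function $d(z,\cdot)$ has value $\delta$ and differential $\alpha$. The pairs $(z,x)$ lie in a compact set near which $d$ is smooth. Taylor's formula therefore gives \eqref{eq:support} for $|y-x|\le\epsilon$, with uniform $B$ and $\epsilon$. Since $u$ and the unit covectors are bounded over $D$, enlarging $B$ gives it for all $y\in D$.

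Suppose $\Lambda(x)=\{\alpha\}$, with $x$ interior to $D$. Choose $\alpha_y\in\Lambda(y)$. Applying \eqref{eq:support} at $x$ and at $y$ gives
\[ \alpha_y(y-x)-B|y-x|^2\le u(y)-u(x)\le\alpha(y-x)+B|y-x|^2. \]
By Lemma \ref{lem:cpt}, $\alpha_y\to\alpha$ as $y\to x$. Hence $du_x=\alpha$.
\end{proof}

The second estimate says that $u$ is infinitely concave in the focal directions. It is a directional form of the failure of semiconvexity at cut points observed by Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS01}. The constant $B$ is that of Lemma \ref{lem:support}, and does not depend on $\omega$.

\begin{lemma}\label{lem:cusp}
Let $\alpha\in\Lambda(x_0)$ and $\omega\in V_\alpha$. Then, as $y\to0$,
\begin{equation}\label{eq:cusp}
u(y)\le \ell+\alpha(y)-\omega(y)^2+B|y|^2+o(|y|^2).
\end{equation}
\end{lemma}
\begin{proof}
By the definition of $V_\alpha$, there is a $C^1$ curve $\bv(s)$ in $S(\nu)$ such that $x(s)=E_\ell(\bv(s))$ and $\alpha_s=P_\ell(\bv(s))$ satisfy
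\[ x(s)=o(s),\qquad \alpha_s=\alpha+s\omega+o(s). \]
By \eqref{eq:gauss}, $\frac{d}{ds}[\alpha_s(x(s))]=\alpha_s'(x(s))=o(s)$. Hence $\alpha_s(x(s))=o(s^2)$. Now apply \eqref{eq:support} to $\bv(s)$, with $s=-\omega(y)=O(|y|)$:
\begin{align*}
u(y)&\le\ell+\alpha_s(y)-\alpha_s(x(s))+B|y-x(s)|^2\\
&=\ell+\alpha(y)-\omega(y)^2+B|y|^2+o(|y|^2).\qedhere
\end{align*}
\end{proof}

\section{Main Results}\label{sec:main}
We first classify the links at locally nearest cut points (Theorem \ref{thm:main}) and show that the classification is sharp (Theorem \ref{thm:real}). We then treat two points (Theorem \ref{thm:two}) and equidistant cut loci (Theorem \ref{thm:equi}).

\subsection{The Link of a Nearest Cut Point}\label{sec:link}

\begin{thm}\label{thm:main}
Let $N$ be of class $C^2$, and let $x_0$ be a local minimum point of $u|_{\Cu(N)}$. Then $C(x_0)$ is a closed convex cone. With $k=\dim C(x_0)-1$, exactly one of the following holds.
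\begin{enumerate}[(I)]
\item $x_0$ is not critical, $C(x_0)$ contains no line, $\Lambda(x_0)$ is a closed $k$-ball, and $\dim V_\alpha\ge\max\{k,1\}$ for all $\alpha\in\Lambda(x_0)$.
\item $x_0$ is critical, $C(x_0)$ is a linear subspace, $\Lambda(x_0)$ is a $k$-sphere, and $C(x_0)=\R\alpha\oplus V_\alpha$ for all $\alpha\in\Lambda(x_0)$. In particular $\dim V_\alpha=k$.
\end{enumerate}
If the data are real analytic, then $k=0$ in case (I).
\end{thm}

The proof compares both the link and the focal spaces with the tangent cone of $\{u\ge u(x_0)\}$. For later use we replace the constant $u(x_0)$ by a function. Keep the chart around $x_0$, and let $\varphi$ be a smooth function near $x_0$ with $\varphi(x_0)=\ell=u(x_0)$. After shrinking $D$, put
\begin{gather*}
\xi=d\varphi_{x_0},\qquad K=\{y\in D\mid u(y)\ge\varphi(y)\},\\
T=\Big\{\lim_j \frac{y_j}{t_j}\ \Big|\ y_j\in K,\ t_j\downarrow0\Big\},\qquad
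T^*=\{\omega\mid\omega(\bw)\ge0\text{ for all }\bw\in T\}.
\end{gather*}
Then $T^*$ is a closed convex cone, and $T^\perp=T^*\cap(-T^*)$ is the annihilator of $T$. We call $\varphi$ \emph{admissible} if every $y$ near $x_0$ with $u(y)<\varphi(y)$ satisfies
\[ y\notin\Se(N)\qquad\text{and}\qquad du_y\ne d\varphi_y. \]
Parts (a) and (b) of the next lemma are modelled on Federer's description of the normal cone of a set of positive reach \cite[Theorem 4.8]{Fed59}. Part (c) is the source of the rigidity.

\begin{lemma}\label{lem:key}
Suppose $\varphi$ is admissible.
\begin{enumerate}[(a)]
\item $\alpha-\xi\in T^*$ for every $\alpha\in\Lambda(x_0)$.
\item For every nonzero $\omega\in T^*$ there are points $y_j\to x_0$ outside $\Se(N)$, and $\alpha\in\Lambda(x_0)$, such that
\[ du_{y_j}\to\alpha,\qquad \frac{du_{y_j}-d\varphi_{y_j}}{|du_{y_j}-d\varphi_{y_j}|}\to\frac{\omega}{|\omega|}. \]
\item If $\xi=(1-\tau)\alpha+\tau\beta$ with $\alpha,\beta\in\Lambda(x_0)$ and $0\le\tau<1$, then $V_\alpha\subset T^\perp$.
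\end{enumerate}
\end{lemma}
\begin{proof}
Put $f=u-\varphi$.

(a) By \eqref{eq:support}, $0\le f(y)\le(\alpha-\xi)(y)+O(|y|^2)$ for $y\in K$. Take $y=y_j$, divide by $t_j$ and pass to the limit.

(b) Assume $|\omega|=1$, and identify vectors with covectors by the Euclidean product. Put $z_t=-t\omega$. Since $-\omega\notin T$, we have $f(z_t)<0$ for all small $t>0$. The compact sets $K_s=\{y\in D\mid f(y)\ge-s\}$ decrease to $K$ as $s\downarrow0$. So we can choose $s=s(t)$ with $0<s<-f(z_t)$ such that $K_s$ lies within Euclidean distance $t^2$ of $K$. Let $y_t$ be a point of $K_s$ nearest to $z_t$. As $0\in K_s$ and $z_t\notin K_s$,
\begin{equation}\label{eq:near}
0<|y_t-z_t|\le t.
\end{equation}
For small $t$, the closed ball with centre $z_t$ and radius $|y_t-z_t|$ lies in the interior of $D$. We have $f<-s$ in the interior of this ball. Hence $f(y_t)=-s<0$, and $y_t$ is a maximum point of $f$ on the ball. By admissibility and Lemma \ref{lem:support}, $f$ is differentiable at $y_t$ with nonzero differential. Therefore $df_{y_t}$ is a positive multiple of $y_t-z_t$.

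By \eqref{eq:near}, $y_t/t$ converges to some $\bw$ along a sequence $t\downarrow0$, and $|\bw+\omega|\le1$. This inequality reads $|\bw|^2+2\omega(\bw)\le0$. Since $y_t$ is within $t^2$ of $K$, we have $\bw\in T$, and so $\omega(\bw)\ge0$. Thus $\bw=0$. It follows that $(y_t-z_t)/t\to\omega$, and hence $df_{y_t}/|df_{y_t}|\to\omega$. By Lemma \ref{lem:cpt}, $du_{y_t}$ converges to an element of $\Lambda(x_0)$ along a subsequence.

(c) Choose $B'$ with $\varphi(y)\ge\ell+\xi(y)-B'|y|^2$ on $D$, and let $\omega\in V_\alpha$. Add $(1-\tau)$ times \eqref{eq:cusp} to $\tau$ times \eqref{eq:support}, the latter taken for $\beta$. For $y\in K$ we obtain
\[ \ell+\xi(y)-B'|y|^2\le u(y)\le\ell+\xi(y)-(1-\tau)\omega(y)^2+B|y|^2+o(|y|^2). \]
The linear terms cancel, and in the limit
\[ (1-\tau)\,\omega(\bw)^2\le(B+B')|\bw|^2\qquad\text{for all }\bw\in T. \]
The right side does not depend on $\omega$, and $V_\alpha$ is a linear space. Replacing $\omega$ by arbitrarily large multiples gives $\omega(\bw)=0$.
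\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\Lambda=\Lambda(x_0)$ and $C=C(x_0)$, so that $\Lambda=C\cap\Sigma_{x_0}$. A point $y$ near $x_0$ with $u(y)<\ell$ is not a cut point, and there $F^*(du_y)=1$. So $\varphi\equiv\ell$ is admissible, with $\xi=0$. Lemma \ref{lem:key}(a) gives $C\subset T^*$. In Lemma \ref{lem:key}(b) we get $\omega/|\omega|=\alpha/|\alpha|$, so $T^*\subset C$. Thus $C=T^*$ is a closed convex cone. By convexity, $C$ contains a line if and only if $0$ lies in the convex hull of $\Lambda$, that is, if and only if $x_0$ is critical.

Let $\alpha\in\Lambda$ and $\omega\in C$. For small $s\ge0$ the curve $(\alpha+s\omega)/F^*(\alpha+s\omega)$ lies in $\Lambda$. Its initial velocity differs from $\omega$ by a multiple of $\alpha$. By Lemma \ref{lem:focal}(a),
\begin{equation}\label{eq:span}
\Span C\subset\R\alpha\oplus V_\alpha\qquad\text{for all }\alpha\in\Lambda.
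\end{equation}

Suppose $C$ contains a line. Then there is $\alpha\in\Lambda$ with $-\alpha\in C$, that is, $\alpha\in T^\perp$. The covector $\beta=-\alpha/F^*(-\alpha)$ lies in $\Lambda$, and $0$ lies on the open chord from $\alpha$ to $\beta$. Lemma \ref{lem:key}(c) and \eqref{eq:span} give
\[ C\subset\R\alpha\oplus V_\alpha\subset T^\perp\subset C. \]
Hence $C=\R\alpha\oplus V_\alpha$ is a linear subspace, and $\Lambda$ is a $k$-sphere. Now \emph{every} $\alpha\in\Lambda$ satisfies $-\alpha\in C$, so the same equality holds for every $\alpha$. This is (II).

Suppose $C$ contains no line. Then some linear functional is positive on $C\setminus\{0\}$. Radial projection identifies $\Lambda$ with the section of $C$ on which this functional equals $1$. That section is a compact convex set of dimension $k$, so $\Lambda$ is a closed $k$-ball. We have $\dim V_\alpha\ge k$ by \eqref{eq:span}, and if $k=0$ then $V_\alpha\ne0$ by Lemma \ref{lem:focal}(b). This is (I).

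Finally, suppose the data are analytic and $k\ge1$. Take linearly independent $\alpha,\beta\in\Lambda$. By convexity, $\Lambda$ contains an arc of $\Sigma_{x_0}\cap\Span\{\alpha,\beta\}$. By Lemma \ref{lem:analytic} it contains the whole circle, so we are in case (II).
\end{proof}

\begin{corollary}\label{cor:loops}
Let $x_0$ be as in Theorem \ref{thm:main}, and let $\ell=u(x_0)$.
\begin{enumerate}
\item The following are equivalent: (i) $x_0$ is non-focal along some $N$-segment; (ii) it is non-focal along every $N$-segment; (iii) the number of $N$-segments to $x_0$ is finite and at least two; (iv) there are exactly two, and their terminal covectors are negative multiples of each other.
\item Suppose $F$ is reversible. In case (II), every $N$-segment to $x_0$ extends to an $N$-geodesic loop of length $2\ell$, which meets $\Cu(N)$ only at its midpoint $x_0$. In case (I), no $N$-segment to $x_0$ extends to an $N$-geodesic loop of length $2\ell$.
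\end{enumerate}
\end{corollary}
\begin{proof}
Each condition in (1) holds exactly in case (II) with $k=0$.

For (2), let $\gamma$ be an $N$-segment with terminal covector $\alpha$. In case (II), $-\alpha\in\Lambda(x_0)$, so some $N$-segment $\sigma$ has $\dot\sigma(\ell)=-\dot\gamma(\ell)$. By reversibility, $\gamma(\ell+t)=\sigma(\ell-t)$ for $0\le t\le\ell$, and $\dot\gamma(2\ell)=-\dot\sigma(0)\in S(\nu)$. Neither segment contains a cut point other than $x_0$. Conversely, if $\gamma(2\ell)\in N$, then the reverse of $\gamma|_{[\ell,2\ell]}$ is an $N$-segment with terminal covector $-\alpha$, so $x_0$ is critical.
\end{proof}

\subsection{Realization of the Cones}\label{sec:real}
From now on $N$ is smooth, except in Remark \ref{rmk:stadium}. In this subsection $M$ is the Euclidean space $\R^n$, and covectors are identified with vectors.

\begin{thm}\label{thm:real}
Let $C\subset\R^n$ be a nonzero closed convex cone which contains no line or is a linear subspace. There is a compact smooth submanifold $N\subset\R^n$ such that $0$ is a global minimum point of $u|_{\Cu(N)}$ and $C(0)=C$.
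\end{thm}
\begin{proof}
If $C$ is a subspace, let $N$ be its unit sphere. Then $\Cu(N)=C^\perp$, on which $u(x)=\sqrt{1+|x|^2}$, and $C(0)=C$.

Suppose $C$ contains no line. Then $C^*=\{a\mid\langle a,\alpha\rangle\ge0\text{ for all }\alpha\in C\}$ has nonempty interior. Choose a smooth $\psi\ge0$ on $\R^n$ which is positive exactly on $\{a\in\operatorname{int}C^*\mid |a|<1\}$, and put
\[ h(\alpha)=\int_{\R^n}\max\{-\langle a,\alpha\rangle,0\}\,\psi(a)\,da. \]
This function is nonnegative, convex and positively $1$-homogeneous. Its zero set is $C^{**}=C$. For $R\in SO(n)$,
\begin{equation}\label{eq:rot}
h(R\alpha)=\int_{\langle a,\alpha\rangle\le0}-\langle a,\alpha\rangle\,\psi(Ra)\,da.
\end{equation}
The right side is smooth in $R$, so $h$ is smooth off the origin. If $0\ne\alpha\in C$, then $\psi$ and all its derivatives vanish on the domain of integration in \eqref{eq:rot}. Differentiating in $R$ at the identity and using homogeneity, we see that all derivatives of $h$ vanish at such $\alpha$.

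Let $\Omega$ be the convex body with support function $\theta\mapsto|\theta|+h(-\theta)$, and let $N=\partial\Omega$. The support function is smooth off the origin, with Hessian positive definite on $\theta^\perp$. So $N$ is a smooth hypersurface, and its point with inner unit normal $\alpha$ is $-\alpha-\nabla h(\alpha)$ \cite[Section 2.5]{Sch14}. The distance from $N$ to an interior point $x$ of $\Omega$ is the least distance to a supporting hyperplane:
\[ u(x)=\min_{|\beta|=1}\big(1+h(\beta)+\langle\beta,x\rangle\big). \]
The minimizing $\beta$ form $\Lambda(x)$. Hence $u(0)=1$ and $C(0)=C$.

Along the inner normal $\alpha$ we have $E_1(\alpha)=-\nabla h(\alpha)$. Convexity and homogeneity give $h(\beta)\ge\langle\beta,\nabla h(\alpha)\rangle$ for all $\beta$. So $E_1(\alpha)\in\Omega$ and $u(E_1(\alpha))\ge1$. Thus inner normals have cut time at least $1$. Outer normals have infinite cut time, so $u\ge1$ on $\Cu(N)$. For a unit vector $\alpha\in C$, both $E_1$ and $dE_1$ vanish at $\alpha$. Therefore $0\in\Cu(N)$ by Proposition \ref{prop:BP}.
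\end{proof}

In particular, every $0\le k\le n-1$ occurs in both cases of Theorem \ref{thm:main}, and its last assertion fails for smooth data.

\begin{remark}\label{rmk:stadium}
Let $N\subset\R^2$ be the set of points at distance $1$ from the segment $[0,1]\times\{0\}$. This curve is of class $C^{1,1}$. Its cut locus is the segment, on which $u\equiv1$. At either end of the segment the link is a half-circle, so the cone is a half-plane. Thus $C^2$ cannot be replaced by $C^{1,1}$ in Theorem \ref{thm:main}.
\end{remark}

\subsection{\texorpdfstring{$N$}{N}-Geodesics Crossing the Cut Locus}
Let $\be\in T_xM$ be a unit vector and $\xi=\Leg(\be)$. The \emph{stereographic projection} from $\xi$ is
\[ \mathrm{st}:\Sigma_x\setminus\{\xi\}\to\Pi=\{\omega\in T_x^*M\mid\omega(\be)=-1\},\qquad \mathrm{st}(\alpha)=\frac{\alpha-\xi}{1-\alpha(\be)}. \]
By \eqref{eq:leg}, a ray from $\xi$ with direction in $\Pi$ enters $\{F^*<1\}$. It then meets $\Sigma_x$ exactly once more, and does so transversally. So $\mathrm{st}$ is a diffeomorphism. Recall that $\mathcal M_q=u+d(\cdot,q)$.

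\begin{thm}\label{thm:two}
Let $x_0\ne q$ be a local minimum point of $\mathcal M_q|_{\Cu(N)}$. Let $\eta$ be any minimizer from $x_0$ to $q$, and put $\xi=\Leg(\dot\eta(0))$. Then $Q=\mathrm{st}(\Lambda(x_0)\setminus\{\xi\})$ is convex, and exactly one of the following holds.
\begin{enumerate}
\item $\xi\notin\Lambda(x_0)$. Then $\Lambda(x_0)$ is a closed ball, and $x_0$ is focal along every $N$-segment.
\item $\xi$ is an isolated point of $\Lambda(x_0)$. Then $Q$ is compact, and $V_\xi=0$ unless $Q$ is empty.
\item $\xi$ is a non-isolated point of $\Lambda(x_0)$. Then $Q$ is an affine subspace, and $\Lambda(x_0)$ is a sphere of dimension $\dim V_\xi\ge1$.
\end{enumerate}
In cases (2) and (3), $\eta$ continues an $N$-segment to an $N$-geodesic ending at $q$. If the data are real analytic, then $Q$ has at most one point in cases (1) and (2).
\end{thm}
\begin{proof}
Write $\Lambda=\Lambda(x_0)$, $\ell=u(x_0)$ and $\be=\dot\eta(0)$. As in \cite{ISS12,Xu16}, we first move $q$ along $\eta$. For $q'=\eta(b)$ we have $\mathcal M_{q'}\ge\mathcal M_q-d(q',q)$, with equality at $x_0$. So $x_0$ is a local minimum point of $\mathcal M_{q'}|_{\Cu(N)}$. Fix a small $b>0$. By Proposition \ref{prop:short},
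\[ \varphi=\ell+b-d(\cdot,q') \]
is smooth near $x_0$, and $d\varphi_y=\Leg(\dot\eta_y(0))\in\Sigma_y$, where $\eta_y$ is the minimizer from $y$ to $q'$. In particular $\varphi(x_0)=\ell$ and $d\varphi_{x_0}=\xi$. The function $f=u-\varphi=\mathcal M_{q'}-\mathcal M_{q'}(x_0)$ is nonnegative on $\Cu(N)$ near $x_0$.

We claim that $\varphi$ is admissible. Points near $x_0$ with $f<0$ are not cut points. So if the claim fails, there are $y_j\to x_0$ with $f(y_j)<0$ and $du_{y_j}=d\varphi_{y_j}$. Then $\eta_{y_j}$ continues the $N$-segment $\gamma_{\bv_j}$ to $y_j$. By Lemma \ref{lem:cpt} we may assume $\bv_j\to\bv$, where $\gamma_{\bv}$ is an $N$-segment to $x_0$. Since $x_0$ is a cut point, $\rho(\bv)=\ell$, and hence $\rho(\bv_j)\to\ell$. The cut points $z_j=\gamma_{\bv_j}(\rho(\bv_j))$ therefore converge to $x_0$. As $0\le\rho(\bv_j)-u(y_j)\to0$, the point $z_j$ lies on $\eta_{y_j}$ for large $j$. Between $y_j$ and $z_j$, both $u$ and $\varphi$ increase at unit rate. So $f(z_j)=f(y_j)<0$, a contradiction.

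Next we show that
\begin{equation}\label{eq:Q}
Q=T^*\cap\Pi.
\end{equation}
Lemma \ref{lem:key}(a) gives $Q\subset T^*\cap\Pi$. Given $\omega\in T^*\cap\Pi$, take $y_j$ and $\alpha$ from Lemma \ref{lem:key}(b). Suppose $\alpha=\xi$. Then $du_{y_j}$ and $d\varphi_{y_j}$ both lie on $\Sigma_{y_j}$ and both tend to $\xi$. By Rolle's theorem, the fibre derivative of $F^*$ at some point of the chord between them annihilates their difference. In the limit, \eqref{eq:leg} gives $\omega(\be)=0$, contrary to $\omega\in\Pi$. So $\alpha\ne\xi$, and $\omega$ is a positive multiple of $\alpha-\xi$. Hence $\omega=\mathrm{st}(\alpha)$. This proves \eqref{eq:Q}, and shows that $Q$ is closed and convex.

Apply Lemma \ref{lem:focal}(a) to the preimages under $\mathrm{st}$ of the line segments in $Q$ starting at $\mathrm{st}(\alpha)$. This gives
\begin{equation}\label{eq:dimQ}
\dim V_\alpha\ge\dim Q\qquad\text{for }\alpha\in\Lambda\setminus\{\xi\}.
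\end{equation}
If $\xi\in\Lambda$, then $V_\xi\subset T^\perp$ by Lemma \ref{lem:key}(c) with $\tau=0$. Also $V_\xi\subset T_\xi\Sigma_{x_0}$ annihilates $\be$. By \eqref{eq:Q},
\begin{equation}\label{eq:inv}
Q+V_\xi=Q\qquad\text{if }\xi\in\Lambda.
\end{equation}

In case (1), $\Lambda$ is homeomorphic to the nonempty compact convex set $Q$. Focality follows from \eqref{eq:dimQ} and Lemma \ref{lem:focal}(b). In case (2), $Q$ is compact, so \eqref{eq:inv} forces $V_\xi=0$ unless $Q$ is empty. In case (3), \eqref{eq:dimQ} and upper semicontinuity give $\dim V_\xi\ge\dim Q$. By \eqref{eq:inv}, $Q$ contains a translate of $V_\xi$, and therefore equals it. As $Q$ is not compact, its dimension is positive, and $\Lambda$ is its one-point compactification.

If $\xi\in\Lambda$, then $\dot\eta(0)$ is the terminal velocity of an $N$-segment, so $\eta$ continues that segment. Finally, suppose the data are analytic and $\alpha,\beta\in\Lambda\setminus\{\xi\}$ are distinct. By the convexity of $Q$, the link contains an arc of the circle cut from $\Sigma_{x_0}$ by the plane through $\xi,\alpha,\beta$. By Lemma \ref{lem:analytic} it contains the whole circle, so we are in case (3).
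\end{proof}

The following strengthens \cite[Theorem 4.14]{BP24}, where no cut point is allowed to be focal. It applies, for instance, to a point of a complex projective space, whose cut points are conjugate along every minimizer.

\begin{corollary}
Suppose that $\Cu(N)\ne\emptyset$ and that no cut point has a closed ball as its link. Then every $q\in M$ is the end point of at least two $N$-geodesics, one of which meets $\Cu(N)$. Here the constant curve is counted if $q\in N$. For real analytic data it is enough to assume $\Cu(N)=\Se(N)\neq\emptyset$.
\end{corollary}
\begin{proof}
If $q\in\Cu(N)$, then $\Lambda(q)$ has at least two points. Let $q\notin\Cu(N)$. By \eqref{H} the sublevel sets of $\mathcal M_q$ are compact. Since $\Cu(N)$ is closed, $\mathcal M_q|_{\Cu(N)}$ has a minimum point $x_0$. Either hypothesis excludes case (1) of Theorem \ref{thm:two}. So some $N$-geodesic reaches $q$ through $x_0$. It differs from the $N$-segment to $q$, which avoids $\Cu(N)$.
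\end{proof}

\subsection{Equidistant Cut Loci}
In general the focal multiplicity is only upper semicontinuous. We now show that it cannot jump among the critical points on the level of a nearest cut point.

\begin{thm}\label{thm:equi}
Let $x_0$ be a local minimum point of $u|_{\Cu(N)}$. Put $\ell=u(x_0)$ and $k=\dim C(x_0)-1$.
\begin{enumerate}
\item Suppose $x_0$ is critical. There is a smooth embedded submanifold $W$ of dimension $n-k-1$ which contains every critical point $x$ near $x_0$ with $u(x)=\ell$. At each such $x$, the cone $C(x)$ is the annihilator of $T_xW$.
\item Suppose $u$ is constant on a neighborhood of $x_0$ in $\Cu(N)$. Then every cut point near $x_0$ is critical, and $\Cu(N)$ coincides with $W$ near $x_0$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Choose an open neighborhood $U\subset D$ of $x_0$ such that $u\ge\ell$ on $\Cu(N)\cap U$. Let $Z$ be the set of critical points $x\in U$ with $u(x)=\ell$. Each $x\in Z$ lies in $\Se(N)$ and is a local minimum point of $u|_{\Cu(N)}$. So it is in case (II) of Theorem \ref{thm:main}, with some dimension $k(x)$. Write $E=E_\ell$, and let $A:E^{-1}(U)\to(\R^n)^*$ be the fibre component of $P_\ell$ in the chart.

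\smallskip\noindent\textbf{Step 1: A uniform estimate.}
Let $\bv\in S(\nu)$ with $x=E(\bv)\in Z$. Then $\rho(\bv)=\ell$. By the continuity of $\rho$, every $\bv'$ near $\bv$ has a cut point, and that point lies in $U$. Hence
\begin{equation}\label{eq:level}
\rho(\bv')\ge\ell\quad\text{and}\quad u(E(\bv'))=\ell\qquad\text{for $\bv'$ near $\bv$}.
\end{equation}
For $\alpha\in\Lambda(x)$, apply \eqref{eq:support} to $\alpha$ and to $-\alpha/F^*(-\alpha)\in\Lambda(x)$. Since $F^*(-\alpha)$ is bounded for unit covectors $\alpha$ over $D$, there is $B_1$, independent of $x$ and $\alpha$, such that
\begin{equation}\label{eq:twosided}
|\alpha(y-x)|\le B_1|y-x|^2\qquad\text{for all $y\in D$ with $u(y)=\ell$}.
\end{equation}
Consider the bilinear form $b(\bw,\bw')=dA(\bw)\big(dE(\bw')\big)$ on $T_{\bv}S(\nu)$. Equation \eqref{eq:gauss} reads $\sum_iA_i\,dE^i=0$, and its exterior derivative says that $b$ is symmetric. Take a smooth curve $\bv(s)$ with initial velocity $\bw$, and put $x(s)=E(\bv(s))$ and $\alpha_s=A(\bv(s))$. By \eqref{eq:gauss},
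\[ \frac{d}{ds}\,\alpha_0(x(s)-x)=(\alpha_0-\alpha_s)(x'(s))=-s\,b(\bw,\bw)+o(s). \]
Integrating, and using \eqref{eq:level} and \eqref{eq:twosided}, we get $|b(\bw,\bw)|\le2B_1|dE(\bw)|^2$. Since $b$ is symmetric and vanishes when $dE(\bw')=0$, it descends to a symmetric form on the image of $dE_{\bv}$. The norm of a symmetric form is attained on the diagonal. Therefore, at every $\bv\in E^{-1}(Z)$,
\begin{equation}\label{eq:form}
|dA_{\bv}(\bw)(\mathbf y)|\le2B_1\,|dE_{\bv}(\bw)|\,|\mathbf y|,\qquad \bw\in T_{\bv}S(\nu),\ \mathbf y\in\operatorname{im}dE_{\bv}.
\end{equation}

\smallskip\noindent\textbf{Step 2: Continuity of $C(x)$ on $Z$.}
Let $x_j\to x_0$ in $Z$, and choose $\bv_j\in E^{-1}(x_j)$. Pass to a subsequence along which $k(x_j)=k'$ is constant, $\bv_j\to\bv\in E^{-1}(x_0)$, and the subspaces $C(x_j)$ and $I_j=\operatorname{im}dE_{\bv_j}$ converge to subspaces $C'$ and $I$. By Theorem \ref{thm:main}, $\dim I=n-1-k'$. By Lemma \ref{lem:cpt}, $C'\subset C(x_0)$, so $k'\le k$.

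Put $\alpha=A(\bv)$. By \eqref{eq:gauss} at $\bv_j$, the covector $\alpha$ annihilates $I$. Given $\bw\in\ker dE_{\bv}$, choose $\bw_j\in T_{\bv_j}S(\nu)$ converging to $\bw$. Passing to the limit in \eqref{eq:form} shows that $dA_{\bv}(\bw)$ annihilates $I$ too. Thus the $(k+1)$-dimensional space $\R\alpha\oplus V_\alpha$ annihilates $I$. This gives $n-1-k'\le n-1-k$. Hence $k'=k$ and $C'=C(x_0)$. As the sequence was arbitrary, $k(x)=k$ for all $x\in Z$ near $x_0$, and $C(x)\to C(x_0)$ as $x\to x_0$ in $Z$.

\smallskip\noindent\textbf{Step 3: Construction of $W$.}
Fix $\bv_0\in E^{-1}(x_0)$ and put $\alpha_0=A(\bv_0)$. Choose a subspace $H\ni\alpha_0$ with $(\R^n)^*=H\oplus V_{\alpha_0}$. At $\bv_0$, the map $dA$ takes $\ker dE$ isomorphically onto $V_{\alpha_0}$. So $A$ is transverse to $H$ there. Near $\bv_0$, the set $A^{-1}(H)$ is then a submanifold of dimension $n-1-k$, whose tangent space at $\bv_0$ meets $\ker dE$ trivially. Hence $E$ embeds a small neighborhood $S'$ of $\bv_0$ in $A^{-1}(H)$. Put $W=E(S')$. By \eqref{eq:level} we may assume $u=\ell$ on $W$.

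The subspaces $H$ and $C(x_0)=\R\alpha_0\oplus V_{\alpha_0}$ are transverse and meet in $\R\alpha_0$. By Step 2, for $x\in Z$ near $x_0$ the intersection $H\cap C(x)$ is a line, which tends to $\R\alpha_0$ as $x\to x_0$. This line contains a covector $\alpha_x\in\Sigma_x\cap C(x)=\Lambda(x)$ with $\alpha_x\to\alpha_0$. The vector $P_\ell^{-1}(\alpha_x)$ lies in $A^{-1}(H)$ and tends to $\bv_0$. So it lies in $S'$ for $x$ near $x_0$, and then $x\in W$. By \eqref{eq:twosided}, $C(x)$ annihilates $T_xW$. Since the dimensions of these spaces add up to $n$, it is the full annihilator.

\smallskip
(2) Choose $U$ so that $u=\ell$ on $\Cu(N)\cap U$, and let $x\in\Cu(N)\cap U$. As in the proof of \eqref{eq:level}, we have $\rho=\ell$ on a neighborhood of $E^{-1}(x)$. By Lemma \ref{lem:cpt}, the $N$-segments to points near $x$ have their initial velocities in this neighborhood. So $u\le\ell$ near $x$.

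Suppose $x$ is not critical. Then there is a vector $\bw$ with $\alpha(\bw)\ge2$ for all $\alpha\in\Lambda(x)$. For small $t>0$ and $\beta\in\Lambda(x+t\bw)$, Lemma \ref{lem:cpt} gives $\beta(\bw)\ge1$. By \eqref{eq:support},
\[ \ell=u(x)\le u(x+t\bw)-t+Bt^2|\bw|^2<\ell, \]
which is absurd. Hence $\Cu(N)\cap U=Z$, and by (1) this set is contained in $W$ near $x_0$. Conversely, $\rho=\ell$ on $S'$ when $S'$ is small, and then $W\subset\Cu(N)$.
\end{proof}

We end with two global consequences. Neither assumes reversibility or restricts the focal points.

\begin{corollary}\label{cor:sphere}
\leavevmode
\begin{enumerate}
\item Suppose $N$ is compact and $\rho$ is a finite constant. Then the components of $\Cu(N)$ are compact smooth submanifolds. Moreover, $M$ is homeomorphic to the union of the normal disc bundles of $N$ and of $\Cu(N)$, glued along their boundaries.
\item Suppose $N=\{p,q\}$ consists of two points and $u$ is constant on $\Cu(N)$. Then $M$ is homeomorphic to $S^n$, and $\Cu(N)$ is diffeomorphic to $S^{n-1}$.
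\end{enumerate}
\end{corollary}
\begin{proof}
(1) Let $\rho\equiv\ell$. By Theorem \ref{thm:equi}, the compact set $\Cu(N)=E_\ell(S(\nu))$ is locally a smooth submanifold, and $P_\ell$ identifies $E_\ell:S(\nu)\to\Cu(N)$ with its unit conormal bundle. The map $(t,\bv)\mapsto\gamma_{\bv}(t)$ is a continuous surjection from the compact space $[0,\ell]\times S(\nu)$ onto $M$. It satisfies $u(\gamma_{\bv}(t))=t$ and is injective for $0<t<\ell$. So $M$ is the double mapping cylinder of the sphere bundles $N\leftarrow S(\nu)\to\Cu(N)$, as claimed.

(2) Here $S(\nu)=S_p\sqcup S_q$ is a union of two $(n-1)$-spheres. A minimizer from $p$ to $q$, or from $q$ to $p$, is not an $N$-segment. So $\rho$ is finite somewhere on each sphere. If $u=\ell$ on $\Cu(N)$, the continuous function $\rho$ takes values in $\{\ell,\infty\}$. Hence $\rho\equiv\ell$, and (1) applies.

Since $M$ is connected, $E_\ell(S_p)$ and $E_\ell(S_q)$ have a common point. Therefore $\Cu(N)$ is connected, and the sphere bundle $E_\ell$ has a disconnected fibre. So $k=0$, and $E_\ell$ is a smooth double covering with disconnected total space. It thus maps each of $S_p$ and $S_q$ diffeomorphically onto $\Cu(N)$. By (1), $M$ is the suspension of $S^{n-1}$.
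\end{proof}

\end{document}
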